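\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rodd}{r_{\mathrm{odd}}}

\title{Rainbow trees, partial shattering\\ and odd Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n,t)$ be the minimum number of permutations of $[n]$ that induce at least $t$ different orders on every $k$-element subset. Gir\~ao, Michel and Tamitegama proved that $f_k(n,t)=\Theta(\log n)$ for $t>2^{k-1}$. We show that this threshold is exact for every $k$, that is, $f_k(n,2^{k-1})=o(\log n)$.

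The odd Ramsey number of a graph $H$ is the minimum number of colors in an edge-coloring of $K_n$ in which every copy of $H$ uses some color an odd number of times. We prove Versteegen's conjecture that this number is $n^{o(1)}$ whenever $H$ is not even-decomposable. For every fixed clique, we can even require that each copy uses some color exactly once.

Both results come from one construction: a family of node-colored trees on $n$ leaves, with $o(\log n)$ bits of color in total, such that the branches of any $k$ leaves have distinct colors in one of the trees.
\end{abstract}

\section{Introduction}

A \emph{permutation} of $[n]=\{1,\dots,n\}$ is a linear order on this set, and it induces a linear order on every subset. Throughout the paper $n$ is large, the other parameters are fixed, and logarithms are binary.

\begin{defi}
Let $k\ge 3$ and $1\le t\le k!$. We define $f_k(n,t)$ to be the minimum size of a family of permutations of $[n]$ that induces at least $t$ different orders on every $k$-element subset of $[n]$.
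\end{defi}

Determining the growth of $f_k(n,t)$ is the \emph{partial shattering} problem. We also consider a problem about edge-colorings, which turns out to have the same underlying structure.

\begin{defi}
Let $H$ be a graph with at least one edge. We define $\rodd(n,H)$ to be the minimum number of colors in an edge-coloring of $K_n$ such that in every copy of $H$ some color appears an odd number of times.

We say that $H$ is \emph{even-decomposable} if $V(H)$ has a partition into independent sets $I_1,\dots,I_r$ such that $I_1\cup\dots\cup I_i$ spans an even number of edges for every $i$.
\end{defi}

Random permutations give $f_k(n,t)=O(\log n)$, and trivially $\rodd(n,H)\le n^2$. We decide exactly when these bounds can be improved to $o(\log n)$ and $n^{o(1)}$, respectively.

\subsection{History}

Spencer~\cite{spencer} showed that $f_k(n,k!)=\Theta(\log n)$ and that $f_k(n,t)=\Theta(\log\log n)$ for $3\le t\le k$. In 1996, F\"uredi~\cite{furedi} asked what happens for the values of $t$ in between. Johnson and Wickes~\cite{jw} solved the case $k=3$ and proved that $f_k(n,t)=\Theta(\log n)$ for $t>2(k-1)!$. Gir\~ao, Michel and Tamitegama~\cite{gmt} extended this to all $t>2^{k-1}$. They also found that the order $\Theta(\sqrt{\log n})$ occurs, and solved the case $k=4$. For $k\ge5$, it remained open where the logarithmic range begins. The earlier constructions of size $o(\log n)$ that we know of reach only values of $t$ that are linear in $k$.

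Erd\H os and Gy\'arf\'as~\cite{eg} asked how many colors are needed on the edges of $K_n$ if every $K_k$ has to receive a prescribed number of colors. Conlon, Fox, Lee and Sudakov~\cite{cfls}, extending a construction of Mubayi~\cite{mubayi}, proved that $n^{o(1)}$ colors suffice to give every $K_k$ at least $k-1$ colors.

The parity variant comes from the work of Alon~\cite{alon} on graph codes. Versteegen~\cite{versteegen} proved that $\rodd(n,H)=n^{\Omega(1)}$ if $H$ is even-decomposable, and conjectured that $\rodd(n,H)=n^{o(1)}$ otherwise. The main examples of graphs that are not even-decomposable are the cliques. Among cliques with an even number of edges, the conjecture was proved for $K_4$ by Cameron and Heath~\cite{ch}, for $K_5$ by Bennett, Heath and Zerbib~\cite{bhz} and by Ge, Xu and Zhang~\cite{gxz}, and for $K_8$ by Yip~\cite{yip}. We are not aware of a proof for any larger one. Yip also conjectured that $n^{o(1)}$ colors suffice to give every $K_k$ a color appearing exactly once, and gave such colorings for $k=4,5$.

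Related ideas appear in the paper of Bo\v skovi\'c and Keszegh~\cite{bk} on saturation of edge-ordered graphs, which considers neither of these problems. There, every pair of vertices needs a witness formed by a few comparisons in a linear order. A witness splits the vertices into two parts, so the theorem of Katona and Szemer\'edi~\cite{ks} on bipartite coverings forces average degree $\Omega(\sqrt{\log n})$. In the other direction, they get below $\log n$ by refining the vertex set into nested blocks and finding the witness of a pair at the first level that separates it. Our trees resemble these nested blocks, and Claim~\ref{witness} adapts the witness argument. Coloring a pair according to the first place where its members differ is also the basis of the colorings in~\cite{mubayi,cfls}.

\subsection{Our results}

A system of nested blocks is a rooted tree. We color its nodes and call a set of leaves rainbow if its branches get distinct colors. Our main result, Theorem~\ref{main}, gives a bounded number of trees, with at most $\varepsilon\log n$ bits of color in total, such that every $k$-set is rainbow in one of them. A single tree is not enough, as we show in Claim~\ref{witness} by the witness argument of~\cite{bk}.

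Reordering the branches gives $f_k(n,2^{k-1})=o(\log n)$. Hence $f_k(n,t)=\Theta(\log n)$ if and only if $t>2^{k-1}$.

The same trees give an edge-coloring of $K_n$ with $n^{o(1)}$ colors in which, on every $k$-set, equal colors occur only across the same cut of a binary tree. The conjectures of Versteegen and Yip follow, as does an extension of the theorem of~\cite{cfls} from cliques to all graphs.

The $o(\cdot)$ terms in our bounds decay very slowly. In the special cases that were known before, the earlier constructions are quantitatively better.

\subsection{Table of results}

\begin{table}[ht]
\centering
\begin{tabular}{|p{6.6cm}|p{4.1cm}|p{2.6cm}|}
\hline
Requirement & Bound & Reference\\
\hline
$2^{k-1}$ orders on every $k$-set & $o(\log n)$ permutations & Theorem \ref{shatter}\\
\hline
an odd color class in every copy of $H$, where $H$ is not even-decomposable & $n^{o(1)}$ colors & Theorem \ref{odd}\\
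\hline
a color used once in every $K_k$ & $n^{o(1)}$ colors & Corollary \ref{unique}\\
\hline
$\chi(H)-1$ colors in every copy of $H$ & $n^{o(1)}$ colors & Corollary \ref{chromatic}\\
\hline
\end{tabular}
\caption{Consequences of Theorem \ref{main}.}
\end{table}

\section{Rainbow trees}

\subsection{Definitions and a lower bound}

A \emph{tree on} a finite set $V$ is a rooted tree whose leaves are the elements of $V$. Nodes may have any number of children, including one. For distinct $x,y\in V$, the \emph{branch} $\beta(x,y)$ is the child of the lowest common ancestor of $x$ and $y$ whose subtree contains $x$.

\begin{defi}
A \emph{colored tree of width $w$} is a tree in which every node other than the root has a color from $\{0,1\}^w$. We write $c(x,y)$ for the color of $\beta(x,y)$. A set $S\subseteq V$ is \emph{rainbow} if for all $x\ne y$ and $x'\neq y'$ in $S$,
\begin{equation}\label{rainbow}
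c(x,y)=c(x',y')\quad\text{implies}\quad\beta(x,y)=\beta(x',y').
\end{equation}
\end{defi}

If the total width of a family of trees is small, then many pairs have the same color in all the trees. Any two such pairs must then share a branch in some tree. This gives the following bound.

\begin{claim}\label{witness}
Suppose that we have $q$ colored trees of width $w$ on $[n]$, and every set of at most four points is rainbow in one of them. Then $q(qw+1)\ge\log n$.
\end{claim}

\begin{proof}
Classify the ordered pairs by their colors in the $q$ trees. Choose a representative from each of the at most $2^{qw}$ classes, and mark its branch in every tree. Any pair $(x,y)$ and its representative together form a rainbow set in some tree. In that tree $\beta(x,y)$ is marked, and we call it a witness for $(x,y)$.

In each tree, assign to every point its lowest marked ancestor, which may be the point itself, or a special symbol if there is none. This assignment can be written with $qw+1$ bits, and it distinguishes $x$ from $y$ if the tree is a witness for $(x,y)$. Thus $q(qw+1)$ bipartite graphs cover $K_n$, and at least $\log n$ are needed.
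\end{proof}

For the induction, we need to make several sets rainbow in the same tree. A \emph{system} is a finite list of subsets of $V$. Its \emph{pairs} are the two-element subsets of its members, counted separately for each member. A system is rainbow if each of its members is rainbow. Nothing is required of two pairs from different members.

\begin{thm}\label{main}
For every integer $J\ge0$ and every $\varepsilon>0$ there is an integer $q\ge1$ such that the following holds for all large $L$. There are $q$ colored trees on $\{0,1\}^L$, each of width at most $\varepsilon L/q$, such that every system with at most $J$ pairs is rainbow in one of them.
\end{thm}

We prove this by induction on $J$ in the rest of the section. The idea is as follows. Suppose that a tree first splits the points according to a short string, the \emph{key}, and then includes the key in the color of every later node. If the key separates some pair, then what remains is a system with fewer pairs. The difficulty is that one short key cannot work for all systems.

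We therefore use every tree in many successive stages, with a new key at each stage. When the right stage comes, the earlier stages may already have split our sets, and the key has to tell the resulting parts apart. Lemma~\ref{drop} arranges this by a pigeonhole argument. Lemma~\ref{fraction} shows that the earlier stages succeed in a proportion of the trees that does not depend on the number of stages.

\subsection{Two auxiliary lemmas}

A map \emph{separates} a pair if it takes different values on its two elements. A map $F$ \emph{determines} a map $G$ if $F(x)=F(y)$ implies $G(x)=G(y)$. The first lemma is the Reed--Solomon code.

\begin{lem}\label{hash}
Let $\ell,w,M$ be positive integers with $M\le2^w$. There are $M$ maps $\{0,1\}^\ell\to\{0,1\}^w$ such that any two distinct strings have the same image under fewer than $\ell/w$ of them.
\end{lem}

\begin{proof}
Regard a string as a polynomial of degree at most $\lceil\ell/w\rceil-1<\ell/w$ over the field with $2^w$ elements, and evaluate it at $M$ distinct points.
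\end{proof}

The second lemma combines this code with the standard random construction of expanders.

\begin{lem}\label{views}
Let $J,Q,\lambda$ be positive integers with $2^\lambda\ge4JQ$, let $A=4J+11$ and $\Sigma=\{0,1\}^\lambda$. There are maps $\varphi_1,\dots,\varphi_Q:\Sigma^Q\to\Sigma^A$ such that $\varphi_p$ determines the $p$-th coordinate and the following holds. Take at most $J$ pairs of distinct elements of $\Sigma^Q$. Let $B'$ be the set of those $p$ for which $\varphi_p$ fails to separate one of these pairs, and let $B_0$ be the set of those $p$ for which the $p$-th coordinate fails to separate one of them. Then $|B_0|\ge2|B'|$.
\end{lem}

\begin{proof}
Let $\Gamma(p)$ consist of $p$ and ten independent uniformly random elements of $[Q]$. For $1\le s\le Q/4$, the probability that some $s$ of these sets have a union of size less than $2s$ is at most
\[
\binom Qs\binom Q{2s}\Big(\frac{2s}Q\Big)^{10s}\le\Big(2e^3\Big(\frac{2s}Q\Big)^7\Big)^s<3^{-s}.
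\]
So we can fix the sets $\Gamma(p)$ such that this happens for no $s\le Q/4$.

Take $4JQ$ maps $\Sigma^Q\to\Sigma$ from Lemma~\ref{hash} and divide them into $Q$ groups of size $4J$. Let $\varphi_p$ list the maps of the $p$-th group and the coordinates indexed by $\Gamma(p)$. For a given pair, fewer than $Q/(4J)$ groups fail to separate it, so $|B'|\le Q/4$. If $p\in B'$, then $\Gamma(p)\subseteq B_0$. Hence $|B_0|\ge2|B'|$.
\end{proof}

\subsection{The construction}

For $J=0$, any tree of width $0$ proves Theorem~\ref{main}. From now on, let $J\ge1$ and assume that the theorem holds for $J-1$ and every $\varepsilon$.

\medskip\noindent\textbf{Parameters.}
Let $A=4J+11$ and fix a positive rational $\delta\le\min(1,\varepsilon/(4J))$. Set $\alpha_1=1/2$. For $s=1,\dots,J^2$ in turn, let
\[
\sigma_s=\frac{\delta\alpha_s^2}{12J^2},\qquad \alpha_{s+1}=\frac{\sigma_s}{2Aq_s},
\]
where $q_s$ is the number of trees given by the induction hypothesis with $\sigma_s/A$ in place of $\varepsilon$. These numbers are rational, and
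\begin{equation}\label{decay}
\alpha_{s+1}\le\frac{\alpha_s^2}{4q_s}\le\frac{\alpha_s}2 .
\end{equation}
Choose a positive integer $T$ such that $\delta T$ is an integer and $2/T\le\sigma_s/q_s$ for all $s\le J^2$. Choose a multiple $Q$ of $J$ such that $\alpha_sQ/q_s$ is an integer for all $s\le J^2$. As $\sum_s\alpha_s\le1$, we can fix pairwise disjoint sets
\[
P_{s,j}\subseteq[Q],\qquad |P_{s,j}|=\alpha_sQ/q_s\qquad(s\in[J^2],\ j\in[q_s]).
\]
Let $P_{\ge s}$ be the union of all $P_{s',j}$ with $s'\ge s$. Then $P_{\ge J^2+1}$ is empty, and $|P_{\ge s}|\le2\alpha_sQ$ by~\eqref{decay}.

Finally, let $b$ be an integer that is large compared to all these constants, and set
\[
L=TQ^Tb/J,\qquad w=\delta Tb,\qquad V=\{0,1\}^L.
\]
We construct a colored tree $\cT_z$ on $V$ for every word $z\in[Q]^T$, of width $w+\lceil\log T\rceil\le2w$. So $q=Q^T$, and the width is at most $2\delta JL/q\le\varepsilon L/(2q)$. It is enough to treat these values of $L$. Indeed, strings of any other large length can be padded to such a length, which is at most twice as long, and the trees can be restricted to the padded strings.

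\medskip\noindent\textbf{Views and keys.}
Cut every point of $V$ into $T$ \emph{segments} of length $Q^Tb/J$. By Lemma~\ref{hash} there are maps $E_{t,z}:V\to\{0,1\}^b$, for $t\in[T]$ and $z\in[Q]^T$, such that $E_{t,z}$ depends only on the $t$-th segment and
\begin{equation}\label{code}
\text{if $x,y$ differ in segment $t$, then }\ |\{z:E_{t,z}(x)=E_{t,z}(y)\}|<Q^T/J.
\end{equation}
For a word $u\in[Q]^h$ with $0\le h\le T$, let $Z(u)$ be the set of words in $[Q]^T$ that start with $u$, and let $N_h=|Z(u)|=Q^{T-h}$. Define the following maps on $V$, the last two only for $h<T$:
\[
D_u=(E_{t,z})_{t\le T-h,\ z\in Z(u)},\quad
D_u^-=(E_{t,z})_{t<T-h,\ z\in Z(u)},\quad
Y_u=(E_{T-h,z})_{z\in Z(u)}.
\]
Up to the order of the entries, $D_u=(D_u^-,Y_u)$ and $D_u^-=(D_{u1},\dots,D_{uQ})$, where $up$ denotes $u$ followed by the letter $p$.

Next we define the \emph{view} $W_u$. For the empty word let $W_\emptyset=D_\emptyset$, which is injective by~\eqref{code}. For words of length $T$ let the view be constant. For every other word $up$ let
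\[
W_{up}=\varphi_p(D_{u1},\dots,D_{uQ}),
\]
with $\varphi_p$ from Lemma~\ref{views}. After padding with zeros, the view of a word of length $h$ is a string of length $\ell_h=ATN_hb$. For $h<T$ we have
\begin{equation}\label{determines}
W_u\text{ determines }D_u^-\text{ and }Y_u,\qquad D_u^-\text{ determines every }W_{up}.
\end{equation}
For $h<T$ we also define
\[
R_{u,s}=(W_{up})_{p\in P_{\ge s}}\quad(s\le J^2+1),\qquad \kappa_{u,s}=(R_{u,s+1},Y_u)\quad(s\le J^2).
\]
We call $\kappa_{u,s}$ a \emph{key}. It is determined by $W_u$, and its length is at most
\begin{equation}\label{keylength}
2\alpha_{s+1}Q\ell_{h+1}+N_hb=(\sigma_s/q_s+1/T)\,TN_hb.
\end{equation}

For all $h<T$ and $s\le J^2$, the induction hypothesis gives colored trees $\cA_{h,s,j}$ on $\{0,1\}^{\ell_h}$, where $j\in[q_s]$. Each has width at most $(\sigma_s/q_s)TN_hb$, and for fixed $h$ and $s$, every system with at most $J-1$ pairs is rainbow in one of them.

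\medskip\noindent\textbf{The trees.}
We grow $\cT_z$ from its root in $T$ \emph{stages}, numbered $h=T-1,T-2,\dots,0$. Let $u$ be the prefix of $z$ of length $h$ and let $p$ be the next letter of $z$. Before stage $h$ the leaves are the nonempty fibers of $W_{up}$, and after it they are the nonempty fibers of $W_u$. Thus we start with the single node $V$ and end with the points of $V$.

If $p$ lies in none of the sets $P_{s,j}$, we attach each fiber of $W_u$ directly to the leaf containing it, with the color $(h,0^w)$. If $p\in P_{s,j}$, the stage has two steps.
\begin{enumerate}
\item The children of a leaf $X$ are the nonempty intersections of $X$ with the fibers of $\kappa_{u,s}$. We call them \emph{key nodes}. The \emph{label} of a key node is the value of $\kappa_{u,s}$ on it.
\item Below each key node $X'$ we attach a copy of $\cA_{h,s,j}$ rooted at $X'$, keeping only the paths to the leaves in $W_u(X')$. These leaves are identified with the corresponding fibers of $W_u$. The \emph{label} of a new node consists of the value of $\kappa_{u,s}$ on $X'$ and the color of the node in $\cA_{h,s,j}$.
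\end{enumerate}
We use one more bit to record in which step a label arose. By~\eqref{keylength} and the choice of $T$, the labels can be written as strings of a common length at most $3(\sigma_s/q_s)TN_hb$.

Labels are too long to serve as colors, so different trees keep different hashes of them. Let $Z(u,s,j)$ be the union of the sets $Z(up)$ with $p\in P_{s,j}$. It has
\[
M=\alpha_sN_h/q_s
\]
elements. Apply Lemma~\ref{hash} to the labels with these values of $M$ and $w$, and assign the $M$ maps bijectively to the words in $Z(u,s,j)$. A node created at stage $h$ of $\cT_z$ is colored by the number $h$ together with the image of its label under the map assigned to $z$. Two distinct labels get the same color for fewer than
\begin{equation}\label{collide}
\frac{3(\sigma_s/q_s)TN_hb}{\delta Tb}=\frac{\alpha_sM}{4J^2}
\end{equation}
words $z\in Z(u,s,j)$.

\subsection{Finding a rainbow tree}

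Fix a system $\cS$. By adding two-element members, we may assume that it has exactly $J$ pairs. In this subsection, a pair always means a pair of $\cS$.

Let $i(u)$ be the number of pairs separated by $W_u$. We say that $z\in Z(u)$ is \emph{good for $u$} if~\eqref{rainbow} holds in $\cT_z$ whenever $(x,y)$ and $(x',y')$ come from the same member of $\cS$ and are both separated by $W_u$. Note that $W_u$ separates a pair exactly when its branches are created at a stage numbered at least $|u|$. Let $g(u)$ be the proportion of the words in $Z(u)$ that are good for $u$. Put
\[
\eta_i=\alpha_{iJ+1}\qquad(0\le i\le J),
\]
which is a decreasing sequence.

\begin{lem}\label{drop}
Let $u$ be a word of length $h<T$ and let $i=i(u)\ge1$. Assume that
\begin{enumerate}
\item[(a)] $D_u^-$ separates fewer than $i$ pairs,
\item[(b)] $i<J$, or $Y_u$ separates some pair,
\item[(c)] $g(up)\ge\eta_{i-1}$ for every $p\in[Q]$.
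\end{enumerate}
Then $g(u)\ge2\eta_i$.
\end{lem}

\begin{proof}
We first choose $s$. By~\eqref{determines} and (a), every $R_{u,s}$ separates at most $J-1$ pairs, and the set of these pairs can only shrink as $s$ grows. Among the $J+1$ indices $(i-1)J+1,\dots,iJ+1$ there are therefore two consecutive ones, $s$ and $s+1$, such that $R_{u,s}$ and $R_{u,s+1}$ separate the same pairs. Note that $\alpha_s\le\eta_{i-1}$ and $\alpha_{s+1}\ge\eta_i$. Write $\kappa=\kappa_{u,s}$. For any $x,x'$ in the same member of $\cS$,
\begin{equation}\label{remember}
\kappa(x)=\kappa(x')\quad\text{implies}\quad W_{up}(x)=W_{up}(x')\text{ for all }p\in P_{\ge s}.
\end{equation}

Next we choose $j$. Split every member of $\cS$ according to the value of $\kappa$, and let $\cS'$ consist of the images of the parts under $W_u$. The number of pairs of $\cS'$ is at most the number of pairs separated by $W_u$ but not by $\kappa$. By (b), this is at most $J-1$. Fix $j$ such that $\cS'$ is rainbow in $\cA=\cA_{h,s,j}$.

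Take an ordered pair $(x,y)$ separated by $W_u$, and suppose that its branch in $\cT_z$, where $z\in Z(u,s,j)$, is created at stage $h$. If $\kappa(x)\ne\kappa(y)$, then this branch is a key node with label $\kappa(x)$. Otherwise its label consists of $\kappa(x)$ and the color of the branch of $(W_u(x),W_u(y))$ in $\cA$. In both cases the label does not depend on $z$. So at most $2J$ labels are relevant. By~\eqref{collide}, at most $\binom{2J}2\alpha_sM/(4J^2)\le\alpha_sM/2$ words of $Z(u,s,j)$ give the same color to two distinct relevant labels.

By (c), at least $\alpha_sM$ words $z\in Z(u,s,j)$ are good for their prefix $up$ of length $h+1$. At least $\alpha_sM/2$ of them also give distinct colors to the relevant labels. We show that every such $z$ is good for $u$.

Let $(x,y)$ and $(x',y')$ come from the same member of $\cS$, be separated by $W_u$, and have the same color in $\cT_z$. Their branches are created at the same stage, since the color records the stage. If its number is larger than $h$, then both pairs are separated by $W_{up}$, and the branches coincide because $z$ is good for $up$.

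Otherwise the stage is $h$, and the two branches have the same label. In particular $\kappa(x)=\kappa(x')$, so by~\eqref{remember} the points $x$ and $x'$ lie in the same key node $X'$. If the label comes from the first step, then both branches are $X'$. If it comes from the second step, then $\kappa$ is constant on $x,y,x',y'$, so the images of these points under $W_u$ lie in one member of $\cS'$. The corresponding branches of $\cA$ have the same color, hence they coincide. So do their copies below $X'$.

Using~\eqref{decay}, we conclude that
\[
g(u)\ge\frac{\alpha_sM}{2N_h}=\frac{\alpha_s^2}{2q_s}\ge2\alpha_{s+1}\ge2\eta_i.\qedhere
\]
\end{proof}

In the next proof, the spare factor $2$ in Lemma~\ref{drop} makes up for the views that fail to separate some pair. This is why no loss accumulates over the stages.

\begin{lem}\label{fraction}
If $i(u)<J$, then $g(u)\ge\eta_{i(u)}$.
\end{lem}

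\begin{proof}
We use induction on $T-|u|$. Let $i=i(u)$. If $i=0$, then $g(u)=1$, and this covers the case $|u|=T$. So let $i\ge1$.

Suppose first that $D_u^-$ separates fewer than $i$ pairs. Then $i(up)\le i-1$ for all $p$ by~\eqref{determines}, so $g(up)\ge\eta_{i-1}$ by induction. Lemma~\ref{drop} gives $g(u)\ge2\eta_i$.

Otherwise $D_u^-$ separates the same $i$ pairs as $W_u$. In particular it is not constant, so $|u|\le T-2$. Let
\[
B'=\{p: i(up)<i\},\qquad B=\{p: D_{up}^-\text{ separates fewer than $i$ pairs}\}.
\]
By~\eqref{determines} we have $B'\subseteq B$. Apply Lemma~\ref{views} to the images of the $i$ pairs under $D_u^-$. Its set $B_0$ is contained in $B$, because $D_{up}$ determines $D_{up}^-$. Hence $|B|\ge2|B'|$, that is, $2|B\setminus B'|\ge|B|$.

If $p\notin B'$, then $W_{up}$ and $W_u$ separate the same pairs, so a word that is good for $up$ is good for $u$. For $p\notin B$ we have $g(up)\ge\eta_i$ by induction. For $p\in B\setminus B'$, the argument of the first case applies to $up$ and gives $g(up)\ge2\eta_i$. Therefore
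\[
g(u)\ge\frac{(Q-|B|)\eta_i+2|B\setminus B'|\eta_i}{Q}\ge\eta_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The widths were checked in the construction, so it remains to find a tree in which $\cS$ is rainbow. For a pair $e$, let $t(e)$ be the first segment in which its two points differ. By~\eqref{code}, there is a word $z_0$ such that $E_{t(e),z_0}$ separates $e$ for each of the $J$ pairs $e$.

Let $t$ be the largest value of $t(e)$, and let $u$ be the prefix of $z_0$ of length $T-t$. Then $D_u$ separates every pair, so $i(u)=J$. A pair $e$ with $t(e)=t$ is separated by $Y_u$ but not by $D_u^-$. Thus conditions (a) and (b) of Lemma~\ref{drop} hold. Moreover, $i(up)\le J-1$ for all $p$, so (c) holds by Lemma~\ref{fraction}.

It follows that some word $z$ is good for $u$. Since $W_u$ separates every pair, $\cS$ is rainbow in $\cT_z$.
\end{proof}

\section{Partial shattering}

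In the applications we regard $[n]$ as a subset of $\{0,1\}^L$, where $L=\lceil\log n\rceil$, and use Theorem~\ref{main} with $J=\binom k2$.

\begin{thm}\label{shatter}
For every $k\ge3$ we have $f_k(n,2^{k-1})=o(\log n)$.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$ and take the $q$ trees of Theorem~\ref{main}. Consider one of them, of width $w$. Choose $m=(2k)!\cdot2k(w+1)$ independent random linear orders of its colors. There are at most $2^{2k(w+1)}$ nonempty sequences of at most $2k$ distinct colors. The probability that a given one is increasing in none of the orders is at most $e^{-2k(w+1)}$. So we can fix $m$ orders which induce all possible orders on every set of at most $2k$ colors.

For each of these orders, sort the children of every node by color, breaking ties arbitrarily, and list the leaves from left to right. Over all the trees, this gives $O_k(\varepsilon L+q)$ permutations.

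Let $S$ be a $k$-set, and take a tree in which it is rainbow. Suppose that the nodes at which $S$ splits have $d_1,\dots,d_r\ge2$ branches meeting $S$. Then $\sum(d_i-1)=k-1$, so there are at most $2k-2$ such branches. They have distinct colors, so our permutations realize every way of ordering the branches at each of these nodes. Different choices induce different orders on $S$, and their number is
\[
\prod_i d_i!\ge\prod_i2^{d_i-1}=2^{k-1}.
\]
As $\varepsilon$ was arbitrary and $q$ does not depend on $n$, the theorem follows.
\end{proof}

Recall that $f_k(n,t)=\Theta(\log n)$ for $2^{k-1}<t\le k!$ by~\cite{gmt}. Since $f_k(n,t)$ is nondecreasing in $t$, we get the following.

\begin{cor}
Let $k\ge3$ and $1\le t\le k!$. Then $f_k(n,t)=\Theta(\log n)$ if $t>2^{k-1}$, and $f_k(n,t)=o(\log n)$ otherwise.
\end{cor}

\section{Edge-colorings with few colors}

\subsection{Tree-like colorings}

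A tree is \emph{binary} if every internal node has exactly two children. Given a binary tree on $S$, the \emph{cut} of an internal node is the set of edges $xy$, with $x,y\in S$, for which this node is the lowest common ancestor. The cuts partition the edges of the complete graph on $S$. We say that an edge-coloring is \emph{tree-like on $S$} if there is a binary tree on $S$ such that no color appears in two different cuts.

\begin{thm}\label{treelike}
For every $k\ge2$ there is an edge-coloring of $K_n$ with $n^{o(1)}$ colors that is tree-like on every $k$-set.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$ and take the trees of Theorem~\ref{main}. Color the edge $xy$, where $x<y$, by the list of the colors $c(x,y)$ and $c(y,x)$ in all the trees. This uses at most $2^{2\varepsilon L}$ colors.

Given a $k$-set $S$, take a tree in which it is rainbow. Two edges in $S$ of the same color have the same two branches in this tree. Restrict the tree to $S$, suppress the nodes with one child, and replace every remaining internal node by a binary tree on its children. Edges of the same color still have the same lowest common ancestor.
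\end{proof}

The repetitions allowed by Theorem~\ref{treelike} cannot be avoided. To see this we use dependent random choice~\cite[Lemma 2.1]{fs}. It states that if a graph has $n$ vertices and average degree $d$, and the positive integers $a,m,r,t$ satisfy $d^t/n^{t-1}-\binom nr(m/n)^t\ge a$, then there is a set of at least $a$ vertices in which any $r$ vertices have at least $m$ common neighbors.

\begin{claim}\label{unavoidable}
Fix a binary tree with $k$ leaves. If $n$ is large and $K_n$ is edge-colored with at most $n^{8^{-k}}$ colors, then the leaves can be mapped injectively to $[n]$ so that every cut is monochromatic.
\end{claim}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Apply dependent random choice to the largest color class, with $r=k$, $t=2k$ and $a=m=\lceil\sqrt n\rceil$. The condition holds, since the first term is $\Omega(n^{15/16})$ and the second is $O(1)$. By induction, we can place the leaves below the first child of the root in the resulting set. Their images have at least $\sqrt n$ common neighbors in the chosen color, and by induction we can place the other leaves among these.
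\end{proof}

Every binary tree with at least two leaves has two leaves with the same parent, and the cut of this parent is a single edge. So Theorem~\ref{treelike} proves the conjecture of Yip.

\begin{cor}\label{unique}
For every $k\ge2$ there is an edge-coloring of $K_n$ with $n^{o(1)}$ colors such that in every copy of $K_k$ some color appears exactly once.
\end{cor}

We also obtain the following, which for cliques is due to~\cite{eg,cfls}.

\begin{cor}\label{chromatic}
Let $1\le r\le e(H)$. The minimum number of colors in an edge-coloring of $K_n$ in which every copy of $H$ receives at least $r$ colors is $n^{o(1)}$ if $r<\chi(H)$, and $n^{\Omega(1)}$ otherwise.
\end{cor}

\begin{proof}
If $m$ cuts of a binary tree on $V(H)$ contain an edge of $H$, then $\chi(H)\le m+1$. This follows by induction, coloring the two sides of the root with disjoint palettes if its cut contains an edge, and with a common palette otherwise. So every copy of $H$ gets at least $\chi(H)-1$ colors in the coloring of Theorem~\ref{treelike} with $k=|V(H)|$.

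Conversely, take a binary tree that first splits off the classes of an optimal proper coloring of $H$ one at a time. Only $\chi(H)-1$ of its cuts contain edges of $H$, so the lower bound follows from Claim~\ref{unavoidable}.
\end{proof}

\subsection{Odd Ramsey numbers}

For disjoint sets $X,Y\subseteq V(H)$, let $e(X,Y)$ be the number of edges of $H$ between them. We call a nonempty set \emph{splittable} if it is a single vertex, or the union of two disjoint splittable sets with an even number of edges between them. The next lemma shows that this notion, although it looks more general, implies even-decomposability. Its proof is modelled on the classical fact that the multiplication operators of a Jordan algebra are generated by those of the generators and of their pairwise products.

\begin{lem}\label{parity}
Let $Y$ be splittable and let $X$ be a set disjoint from $Y$ such that $e(X,Y)$ is even. Then $Y$ has a partition into independent sets $I_1,\dots,I_r$ such that $e(X\cup I_1\cup\dots\cup I_{i-1},I_i)$ is even for every $i$.
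\end{lem}

\begin{proof}
We use induction on $|Y|$. If $|Y|\le2$, then $Y$ is independent and we take $I_1=Y$. Otherwise $Y$ is the disjoint union of splittable sets $A,B,C$ such that $e(A,B)$ and $e(A\cup B,C)$ are even. By induction, it is enough to partition $Y$ into a list of smaller splittable sets, each of which sends an even number of edges to the union of $X$ and the sets listed before it.

If $e(X,C)$ is even, then so is $e(X,A\cup B)$, and the list $C$, $A\cup B$ works.

If $e(X,C)$ is odd, then by symmetry we may assume that $e(X,A)$ is even and $e(X,B)$ is odd. The numbers $e(A,C)$ and $e(B,C)$ have the same parity. If they are even, then $B\cup C$ is splittable and $e(X\cup A,B\cup C)$ is even, so the list $A$, $B\cup C$ works. If they are odd, then $e(X\cup A,C)$ and $e(X\cup A\cup C,B)$ are even, so the list $A$, $C$, $B$ works.
\end{proof}

\begin{thm}\label{odd}
Let $H$ be a graph with at least one edge. Then $\rodd(n,H)=n^{o(1)}$ if and only if $H$ is not even-decomposable.
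\end{thm}

\begin{proof}
Take the coloring of Theorem~\ref{treelike} with $k=|V(H)|$, and suppose that some copy of $H$ uses every color an even number of times. Consider a binary tree on its vertex set in which no color appears in two cuts. Then every cut contains an even number of edges of the copy, so $V(H)$ is splittable. By Lemma~\ref{parity} with $X=\emptyset$, the graph $H$ is even-decomposable.

The converse is due to Versteegen~\cite{versteegen}. It also follows by applying Claim~\ref{unavoidable} to a binary tree that first splits off $I_r,I_{r-1},\dots,I_2$ one at a time, since each cut of this tree contains an even number of edges of $H$.
\end{proof}

\section{Open questions}

Theorem~\ref{shatter} locates the beginning of the logarithmic range, but it does not give the order of magnitude just below it. For $k=4$ this order is $\Theta(\sqrt{\log n})$ by~\cite{gmt}. Our induction produces constants that grow far too quickly to give a comparable bound.

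\begin{prob}
Is it true that for every $k$ there is a $c>0$ such that $f_k(n,2^{k-1})=O((\log n)^{1-c})$?
\end{prob}

The same question can be asked about $\log\rodd(n,K_k)$. Both would follow from a family of rainbow trees of total width $O((\log n)^{1-c})$. Claim~\ref{witness} only shows that the total width must be $\Omega(\sqrt{\log n})$, and it uses only sets of four points.

\begin{prob}
What is the smallest total width of a family of colored trees on $[n]$, all of the same width, such that every $k$-set is rainbow in one of them? Is it of larger order than $\sqrt{\log n}$ for some $k$?
\end{prob}

\end{document}
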